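# A short proof of the sparse stability criterion for the Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domínguez and Milman characterized $H^{-1}$-stability of approximate Euler solutions by the decay of the sparse indices of the vorticity. We give a short, self-contained proof of their theorem in every dimension, including strong convergence to a weak solution. It rests on one estimate: the sparse index $s_{N+1}(\mu)$ is comparable to $\|(4^N-\Delta)^{-1/2}|\mu|\|_{L^2}$, uniformly in $N$. We also show that the sign condition used in their proof of necessity cannot be dropped, and we characterize sparse stability without it.

## 1. The theorem

### Definitions

Let $n\ge2$ and $0<T<\infty$. We use the Fourier transform $\hat f(\xi)=(2\pi)^{-n/2}\int e^{-ix\cdot\xi}f$ and the inhomogeneous Sobolev spaces $H^s=H^s(\mathbb R^n)$. A *cutoff* is a nonnegative $\chi\in C_c^\infty(\mathbb R^n)$. Precompactness in a local space means precompactness after multiplication by each cutoff. Constants in $\lesssim$ and $\approx$ depend only on $n$.

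Following DiPerna and Majda [2], divergence-free fields $u^\varepsilon$ form a family of *approximate solutions* if two conditions hold. First, for some $L>1$, every $\phi\in C_c^\infty(\mathbb R^n)$, and all $\varepsilon>0$ and $t,t'\in[0,T]$,

$$
\|\phi u^\varepsilon(t)\|_{L^2}\le C_\phi,\qquad
\|\phi u^\varepsilon(t)-\phi u^\varepsilon(t')\|_{H^{-L}}\le C_\phi|t-t'|. \tag{1}
$$

Second, for every divergence-free $\varphi\in C_c^\infty([0,T)\times\mathbb R^n;\mathbb R^n)$,

$$
\int_0^T\!\!\int \big(\varphi_t\cdot u^\varepsilon+(D\varphi\,u^\varepsilon)\cdot u^\varepsilon\big)\,dx\,dt+\int\varphi(0)\cdot u^\varepsilon(0)\,dx\longrightarrow0
\quad(\varepsilon\to0). \tag{2}
$$

The vorticity has entries $\omega^\varepsilon_{ij}=\partial_ju_i^\varepsilon-\partial_iu_j^\varepsilon$. The family is *$H^{-1}$-stable* if $\{\omega^\varepsilon\}$ is a precompact subset of $C([0,T];H^{-1}_{\rm loc})$.

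Let $\mathcal D_k$ be the set of dyadic cubes $2^{-k}(m+[0,1)^n)$, $m\in\mathbb Z^n$, and let $\ell(Q)$ denote side length. A family $\mathcal S$ of dyadic cubes is *sparse* if there are pairwise disjoint measurable sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\ge|Q|/2$. The *sparse indices* of a signed Radon measure $\mu$ are defined by

$$
s_N(\mu)^2=\sup_{\mathcal S\text{ sparse}}\ \sum_{Q\in\mathcal S,\ \ell(Q)\le2^{1-N}}\ell(Q)^{2-n}\,|\mu|(Q)^2,\qquad N\ge1.
$$

A *decay* is a positive decreasing function $\Psi$ on $[0,\infty)$ that tends to $0$. Put $\|\mu\|_{S_\Psi}=\sup_Ns_N(\mu)/\Psi(N)$. The family is *sparse stable* if its vorticities are Radon measures and there is a decay $\Psi$ such that

$$
\sup_{\varepsilon,t,i,j}\|\chi\omega_{ij}^\varepsilon(t)\|_{S_\Psi}<\infty\quad\text{for every cutoff }\chi.
$$

These are the definitions of [3] in local form. If the vorticities have a common compact support, the cutoff can be omitted. Section 5 compares the conventions in detail.

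**Theorem 1.** *Let $\{u^\varepsilon\}$ be a family of approximate solutions.*

* **(a)** *If it is sparse stable, then it is $H^{-1}$-stable.*
* **(b)** *If it is $H^{-1}$-stable and each $\omega^\varepsilon_{ij}(t)$ is a nonnegative or a nonpositive measure, then it is sparse stable.*
* **(c)** *If it is stable in either sense, then every sequence $\varepsilon\to0$ has a subsequence along which $u^\varepsilon$ converges in $C([0,T];L^2_{\rm loc})$ to a weak solution of the Euler equations.*
* **(d)** *With no sign condition, it is sparse stable if and only if the $\omega^\varepsilon_{ij}(t)$ are Radon measures and the set of all $|\omega^\varepsilon_{ij}(t)|$ is a precompact subset of $H^{-1}_{\rm loc}$.*

### Previous results

Lopes Filho, Nussenzveig Lopes and Tadmor [7] introduced $H^{-1}$-stability and proved that it implies strong convergence. Parts (a)–(c) are the main theorem of Domínguez and Milman [3, Theorem 2]. All our references to [3] are to its arXiv version.

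The sign condition in (b) is not printed in their statement, but their proof uses it: in [3, §6] the vorticities are taken to be nonnegative measures. Without it the implication is false, as Example 6 shows.

The only earlier proof of the equivalence that we know is the one in [3, §§3, 4, 6]. It uses:

* sparse domination of a fractional maximal operator;
* a duality argument with the Hardy–Littlewood maximal theorem;
* a transfer from cubes to $\mathbb R^n$, and the one-third trick;
* the Muckenhoupt–Wheeden theorem;
* estimates for local means in Sobolev spaces;
* a finite-rank approximation, followed by the theorem of [7].

Domínguez and Spector [4] later quoted the criterion and used sparse families to resolve the DiPerna–Majda gap problem.

### What is new

We replace this chain by a direct computation of the sparse indices. For integers $N\ge0$, put

$$
\|f\|_N^2=\int_{\mathbb R^n}\frac{|\hat f(\xi)|^2}{4^N+|\xi|^2}\,d\xi .
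$$

These norms decrease in $N$, and $\|f\|_{H^{-1}}=\|f\|_0\le2^N\|f\|_N$.

**Proposition 2.** *For every finite signed measure $\mu$ on $\mathbb R^n$ and every $N\ge0$,*

$$
\|\mu\|_N\lesssim s_{N+1}(\mu)\approx\big\||\mu|\big\|_N ,
$$

*where infinite values are allowed.*

We will see that $H^{-1}$-stability says that $\|\chi\omega\|_N\to0$ uniformly, while sparse stability says the same of $\chi|\omega|$. Beyond basic integration and Fourier analysis, the proof uses only the theorems of Dini and Arzelà–Ascoli. No result of [3] or [7] is assumed.

The new points are this proof, the two-sided estimate at every scale $N$, part (d), and Example 6. The ingredients have classical antecedents, and all are proved below.

* Lemma 3 is a non-recursive variant of the reduction of dyadic fractional sums to sparse ones. That idea goes back to Sawyer–Wheeden [10] and Pérez [9]; see [1].
* For $N=0$, Lemma 4 is the quadratic case of Wolff's inequality [5]. Lanthaler [6] used a related positive-kernel identity for planar vorticities.
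* Lemma 5 is a time-dependent form of the Fourier compactness criterion in [8].

## 2. Proof of Proposition 2

We compare both sides with the sum over all small dyadic cubes,

$$
W_N(\mu)=\sum_{k\ge N}\sum_{Q\in\mathcal D_k}w(Q),\qquad w(Q)=\ell(Q)^{2-n}|\mu|(Q)^2 .
$$

Since $W_N(\mu)=W_N(|\mu|)$, the proposition follows from the next two lemmas.

**Lemma 3.** $\ s_{N+1}(\mu)^2\le W_N(\mu)\le4\,s_{N+1}(\mu)^2$.

*Proof.* The first inequality is trivial. For the second, assume $\mu\ge0$, and consider only dyadic cubes of positive mass and side at most $2^{-N}$. Give $Q\in\mathcal D_k$ the score $\sigma(Q)=3^{-k}\mu(Q)/|Q|$. Then

$$
|Q|=3^{-k}\,\frac{\mu(Q)}{\sigma(Q)},\qquad w(Q)=\Big(\frac34\Big)^k\sigma(Q)\,\mu(Q). \tag{3}
$$

Call a cube a *record* if no cube containing it has a higher score.

*The records form a sparse family.* Let $P\in\mathcal D_k$ be a record. The records in $\mathcal D_{k+i}$ inside $P$ are disjoint and have score at least $\sigma(P)$. By (3), their total volume is at most $3^{-i}|P|$. Let $E_P$ be $P$ minus all records strictly inside $P$. The sets $E_P$ are pairwise disjoint, and $|E_P|\ge|P|/2$ because $\sum_{i\ge1}3^{-i}=1/2$.

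*The records carry a quarter of the sum.* Assign each cube $Q$ to a cube $P$ of highest score among the finitely many that contain $Q$, including $Q$ itself. Then $P$ is a record and $\sigma(Q)\le\sigma(P)$. By (3), the cubes of $\mathcal D_{k+i}$ assigned to a given $P\in\mathcal D_k$ satisfy $\sum w(Q)\le(3/4)^iw(P)$. Summing over $i\ge0$ and over $P$ gives

$$
W_N(\mu)\le4\sum_{P\text{ record}}w(P)\le4\,s_{N+1}(\mu)^2.\qquad\square
$$

**Lemma 4.** *We have $\|\mu\|_N^2\lesssim W_N(\mu)$. If $\mu\ge0$, then $\|\mu\|_N^2\approx W_N(\mu)$.*

*Proof.* Let $p_\tau(z)=(4\pi\tau)^{-n/2}e^{-|z|^2/(4\tau)}$. Fubini's theorem and the Fourier transform of the Gaussian give

$$
h(\tau):=\int e^{-\tau|\xi|^2}|\hat\mu(\xi)|^2\,d\xi=\iint p_\tau(x-y)\,d\mu(x)\,d\mu(y).
$$

Since $\frac1{1+b}\le\frac{1-e^{-b}}b\le\frac2{1+b}$ for $b>0$, integrating the first expression gives

$$
\int_0^{4^{-N}}h(\tau)\,d\tau\approx\|\mu\|_N^2. \tag{4}
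$$

Fix $k\ge N$ and $\tau\in[4^{-k-1},4^{-k}]$. Write $Q_m=2^{-k}(m+[0,1)^n)$ and $c_m=|\mu|(Q_m)$. If $x\in Q_m$ and $y\in Q_{m'}$, then $|m-m'|^2\le2\cdot4^k|x-y|^2+2n$. Hence $p_\tau(x-y)\lesssim2^{kn}e^{-|m-m'|^2/8}$. Using $2c_mc_{m'}\le c_m^2+c_{m'}^2$, we get

$$
h(\tau)\lesssim2^{kn}\sum_{m,m'}e^{-|m-m'|^2/8}c_mc_{m'}\lesssim2^{kn}\sum_mc_m^2 .
$$

If $\mu\ge0$, we get a lower bound by keeping only the pairs $x,y$ in the same cube. For these pairs $p_\tau(x-y)\ge(4\pi)^{-n/2}e^{-n}2^{kn}$, so

$$
h(\tau)\gtrsim2^{kn}\sum_mc_m^2 .
$$

Integrate these bounds over $[4^{-k-1},4^{-k}]$, which has length $\frac34\,4^{-k}$. Then sum over $k\ge N$ and use (4). $\square$

## 3. A compactness lemma

**Lemma 5.** *Let $\mathcal F$ be a family of maps $f:[0,T]\to H^{-1}$, with all $f(t)$ supported in one compact set. Suppose that, for fixed $C$ and $m$,*

$$
\|f(t)\|_{H^{-1}}\le C,\qquad\|f(t)-f(t')\|_{H^{-m}}\le C|t-t'|.
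$$

*Then $\mathcal F$ is a precompact subset of $C([0,T];H^{-1})$ if and only if $\sup_{f,t}\|f(t)\|_N\to0$ as $N\to\infty$.*

*Proof.* Suppose $\mathcal F$ is precompact. The functions $(f,t)\mapsto\|f(t)\|_N$ are continuous on the compact space $\overline{\mathcal F}\times[0,T]$. They decrease pointwise to $0$ by dominated convergence. By Dini's theorem the convergence is uniform.

For the converse, take a cutoff $\eta$ equal to $1$ near the common support. Then

$$
\hat f(t,\xi)=(2\pi)^{-n/2}\langle f(t),\eta e^{-ix\cdot\xi}\rangle .
$$

The map $\xi\mapsto\eta e^{-ix\cdot\xi}$ is smooth into every $H^s$. So, for fixed $N$, the functions $\hat f$ are uniformly bounded and uniformly Lipschitz on $[0,T]\times\{|\xi|\le2^N\}$. Define $f_N$ by $\hat f_N=\mathbf 1_{\{|\xi|\le2^N\}}\hat f$. By Arzelà–Ascoli, $\{f_N:f\in\mathcal F\}$ is a precompact subset of $C([0,T];H^{-1})$.

For $|\xi|>2^N$ we have $4^N+|\xi|^2\le2(1+|\xi|^2)$, so

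$$
\|f(t)-f_N(t)\|_{H^{-1}}\le\sqrt2\,\|f(t)\|_N .
$$

The right side tends to $0$ uniformly in $f$ and $t$. Hence each $f$ is continuous and $\mathcal F$ is totally bounded. $\square$

## 4. Proof of Theorem 1

For a cutoff $\chi$, put $v^\varepsilon=\chi u^\varepsilon$. Then

$$
\partial_jv_i^\varepsilon-\partial_iv_j^\varepsilon=\chi\omega_{ij}^\varepsilon+u_i^\varepsilon\partial_j\chi-u_j^\varepsilon\partial_i\chi,
\qquad\operatorname{div}v^\varepsilon=u^\varepsilon\cdot\nabla\chi. \tag{5}
$$

By (1) and (5), Lemma 5 applies to $\{\chi\omega^\varepsilon_{ij}\}$ with $m=L+1$. Therefore **$H^{-1}$-stability is equivalent to**

$$
\lim_{N\to\infty}\ \sup_{\varepsilon,t,i,j}\big\|\chi\,\omega^\varepsilon_{ij}(t)\big\|_N=0\quad\text{for every cutoff }\chi. \tag{A}
$$

For measure-valued vorticities, **sparse stability is equivalent to**

$$
\lim_{N\to\infty}\ \sup_{\varepsilon,t,i,j}\big\|\chi\,|\omega^\varepsilon_{ij}(t)|\big\|_N=0\quad\text{for every cutoff }\chi. \tag{B}
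$$

Indeed, sparse stability gives (B) by Proposition 2. Conversely, assume (B). For $r=1,2,\dots$, take a cutoff $\chi_r$ equal to $1$ on $\{|x|\le r\}$, and put $a_r(N)=\sup_{\varepsilon,t,i,j}s_N(\chi_r\omega^\varepsilon_{ij}(t))$. By Proposition 2 and $\|\cdot\|_0\le2^N\|\cdot\|_N$, these numbers are finite and decrease to $0$ as $N\to\infty$. Hence

$$
\Psi(N)=2^{-N}+\sum_{r\ge1}2^{-r}\frac{a_r(N)}{1+a_r(1)},\qquad N\ge1,
$$

extends to a decay, and each $a_r$ is at most a multiple of $\Psi$. Every cutoff is at most a multiple of some $\chi_r$, so the family is sparse stable.

**(a)** By Proposition 2, (B) implies (A).

**(b)** Under the sign condition, (A) and (B) are the same statement.

**(d)** Apply Lemma 5 to the constant maps whose values are the measures $\chi|\omega^\varepsilon_{ij}(t)|$. The required $H^{-1}$ bound follows from either (B) or precompactness.

**(c)** By (a), we may assume $H^{-1}$-stability. For $\phi\in C_c^\infty$, (1) gives $\|\phi u_i^\varepsilon(t)\|_N\le2^{-N}C_\phi$. By Lemma 5, $\{\phi u_i^\varepsilon\}$ is precompact in $C([0,T];H^{-1})$. By (5), the families $v^\varepsilon$, $\operatorname{div}v^\varepsilon$ and $\partial_jv_i^\varepsilon-\partial_iv_j^\varepsilon$ are all precompact in that space.

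Lagrange's identity $|\xi|^2|z|^2=|\xi\cdot z|^2+\sum_{i<j}|\xi_jz_i-\xi_iz_j|^2$, with $z=\hat v(\xi)$, gives

$$
\|v\|_{L^2}^2=\|v\|_{H^{-1}}^2+\|\operatorname{div}v\|_{H^{-1}}^2+\sum_{i<j}\|\partial_jv_i-\partial_iv_j\|_{H^{-1}}^2
$$

for every vector field $v\in L^2$. Applied to differences, this shows that $\{\chi u^\varepsilon\}$ is a precompact subset of $C([0,T];L^2)$.

A diagonal argument over the cutoffs $\chi_r$ now gives a subsequence converging in $C([0,T];L^2_{\rm loc})$ to a divergence-free field $u$. Every term of (2) passes to the limit, so $u$ is a weak solution. $\square$

**Remark.** Let $K$ be a set of nonnegative measures with a common compact support. Proposition 2 and Lemma 5 show that $K$ is bounded in $H^{-1}$ exactly when $\sup_Ks_1<\infty$, and precompact exactly when $\sup_Ks_N\to0$. This is the function-space form of the criterion, [3, Theorem 4].

## 5. On the hypotheses

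The proof is complete. This section compares Theorem 1 with the wording of [3].

### The sign condition cannot be dropped

The example uses steady radial flows, in the manner of DiPerna and Majda.

**Example 6.** *There is an $H^{-1}$-stable family of smooth steady Euler solutions in the plane, with common compact support and vorticities bounded in $L^1$, that is not sparse stable.*

*Proof.* Take a nonzero $a\ge0$ in $C_c^\infty((1,2))$. In polar coordinates, for $0<\varepsilon\le1$, put

$$
u^\varepsilon=g_\varepsilon(r)\,e_\theta,\qquad g_\varepsilon(r)=a(r/\varepsilon)\sin(r/\varepsilon^2).
$$

This is a smooth steady solution, with pressure given by $p'(r)=g_\varepsilon(r)^2/r$. Since $\|u^\varepsilon\|_{L^2}=O(\varepsilon)$, the map $\varepsilon\mapsto u^\varepsilon$ extends continuously from $[0,1]$ into $L^2$. So the family is precompact in $L^2$, and hence $H^{-1}$-stable.

The vorticity is supported in $\varepsilon<r<2\varepsilon$, where

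$$
|\omega_{12}^\varepsilon|=|g_\varepsilon'+g_\varepsilon/r|=\varepsilon^{-2}a(r/\varepsilon)\,|\cos(r/\varepsilon^2)|+O(\varepsilon^{-1}).
$$

Therefore

$$
\|\omega_{12}^\varepsilon\|_{L^1}=2\pi\int_1^2a(\rho)|\cos(\rho/\varepsilon)|\,\rho\,d\rho+O(\varepsilon)\longrightarrow M:=4\int_1^2a(\rho)\rho\,d\rho>0 .
$$

Fix $N$. For small $\varepsilon$, the four squares of $\mathcal D_{N-1}$ with a corner at the origin each carry a quarter of this mass. They are disjoint, so they form a sparse family. Thus $\sup_\varepsilon s_N(\omega_{12}^\varepsilon)\ge M/2$ for every $N$. $\square$

### Which compactness is assumed

The necessity argument in [3, §6] covers the vorticities by finitely many small balls of the lattice norm $f\mapsto\||f|\|_{H^{-1}}$. This asks for more than precompactness in $H^{-1}$, even for nonnegative functions. For a nonzero cutoff $\chi$, the sequence $(1+\sin kx_1)\chi$ converges in $H^{-1}$. It has no subsequence converging in $L^1$, and hence none converging in the lattice norm.

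Part (b) needs only $H^{-1}$-stability. If precompactness in the lattice norm is assumed instead, then (d) gives sparse stability for arbitrary signs, because Proposition 2 yields

$$
\big\||f|-|g|\big\|_0\lesssim s_1(f-g)\lesssim\big\||f-g|\big\|_0 .
$$

### Localization

The energy bound in [3] is written in $L^2_c$. We use the weaker $L^2_{\rm loc}$ bound, as in [4]. This matters for (b), since the vorticity of a compactly supported velocity has integral zero.

A global bound in $S_\Psi$ implies our local one, and the two agree for vorticities with common compact support. Proposition 2 and the Dini argument require no support condition. So finite measures of one sign that lie in a compact subset of $H^{-1}(\mathbb R^n)$ satisfy a global $S_\Psi$ bound.

### Time

All our conditions are uniform on $[0,T]$. The proofs of (a), (b) and (d) do not use (2), so they also apply on any compact subinterval of $(0,T)$.

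It is enough to assume the sparse bound on a dense set of times. Write $\mu(t)=\chi\omega^\varepsilon_{ij}(t)$ and let $t_k\to t$ within that set. The bound on $s_1$ bounds the masses, so along a subsequence $|\mu(t_k)|$ converges weakly to a measure $\nu\ge|\mu(t)|$. Fatou's lemma and Proposition 2 give $s_N(\mu(t))\le s_N(\nu)\lesssim\sup_ks_N(\mu(t_k))$.

Finally, [3] phrases sparse stability as boundedness in $C(0,T;S_\Psi)$, and its proof checks the norm bound, as ours does. Continuity in the $S_\Psi$ norm would force local continuity in total variation. This fails for the $H^{-1}$-stable moving vortex sheet $u=(\mathbf 1_{\{x_2>t\}},1)$.

When a sparse stable family is locally continuous in total variation, norm continuity holds after replacing $\Psi$ by $\sqrt\Psi$. To see this, let $\nu=\mu(t)-\mu(t')$, so that $s_N(\nu)\le C\Psi(N)$ for all $N$. Separating large and small cubes gives, for every $J\ge1$,

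$$
s_1(\nu)\le C_J|\nu|(\mathbb R^n)+C\Psi(J).
$$

Hence $s_1(\nu)\to0$ as $t'\to t$, and $\|\nu\|_{S_{\sqrt\Psi}}^2\le Cs_1(\nu)\to0$.

## References

1. D. Cruz-Uribe, *Two weight norm inequalities for fractional integral operators and commutators*, arXiv:1412.4157.
2. R. J. DiPerna and A. J. Majda, *Concentrations in regularizations for 2-D incompressible flow*, Comm. Pure Appl. Math. 40 (1987), 301–345.
3. Ó. Domínguez and M. Milman, *A sharp stability criterion for Euler equations via sparseness*, Anal. PDE 19 (2026), 659–720; arXiv:2310.19659.
4. Ó. Domínguez and D. Spector, *A sparse resolution of the DiPerna–Majda gap problem for 2D Euler equations*, arXiv:2409.02344.
5. L. I. Hedberg and T. H. Wolff, *Thin sets in nonlinear potential theory*, Ann. Inst. Fourier 33 (1983), no. 4, 161–187.
6. S. Lanthaler, *On concentration in vortex sheets*, arXiv:2004.01537.
7. M. C. Lopes Filho, H. J. Nussenzveig Lopes and E. Tadmor, *Approximate solutions of the incompressible Euler equations with no concentrations*, Ann. Inst. H. Poincaré Anal. Non Linéaire 17 (2000), 371–412.
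8. R. L. Pego, *Compactness in $L^2$ and the Fourier transform*, Proc. Amer. Math. Soc. 95 (1985), 252–254.
9. C. Pérez, *Two weighted inequalities for potential and fractional type maximal operators*, Indiana Univ. Math. J. 43 (1994), 663–683.
10. E. Sawyer and R. L. Wheeden, *Weighted inequalities for fractional integrals on Euclidean and homogeneous spaces*, Amer. J. Math. 114 (1992), 813–874.
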